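\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\dx}{\,{\rm d}x}
\newcommand{\rr}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\WH}{W^{1,H(\cdot)}}
\newcommand{\snr}[1]{\lvert #1\rvert}
\newcommand{\nr}[1]{\lVert #1\rVert}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title[Removable sets without the obstacle problem]{Removable sets for double phase equations\\ without the obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
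\subjclass[2020]{35J60, 35J70}
\keywords{Double phase equations, Intrinsic Hausdorff measures, Removable sets}

\begin{document}

\begin{abstract}
We give a short, direct proof of the theorem of Chlebicka and De Filippis on removable sets for H\"older continuous solutions of double phase equations. It consists in testing the equation with a cut-off function built from the solution. It uses no obstacle problem, comparison principle or Harnack inequality.
\end{abstract}

\maketitle

\section{Introduction}

A classical question of potential theory asks how small a closed set $E$ has to be in order that a function solving
\begin{equation}\label{eq}
-\diver A(x,Du)=0
\end{equation}
outside $E$, and having a given modulus of continuity, solves the equation across $E$ as well. For harmonic functions of class $C^{0,\beta_0}$, $0<\beta_0<1$, Carleson \cite{ca} showed that the answer is $\cH^{n-2+\beta_0}(E)=0$. For equations modelled on the $p$-Laplacian, after earlier work by Koskela and Martio \cite{koma}, the optimal condition $\cH^{n-p+\beta_0(p-1)}(E)=0$ was found by Kilpel\"ainen and Zhong \cite{kizo}.

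In this paper $\Omega\subset\R^n$, $n\ge2$, is bounded and open, and the growth of $A$ is governed by the double phase density
\[
H(x,z):=\snr{z}^p+a(x)\snr{z}^q,\qquad 0\le a\in C^{0,\alpha}(\Omega).
\]
As $a$ may vanish, the growth changes from point to point. The size of $E$ is therefore measured by the intrinsic Hausdorff measures of \cite{demi}, recalled in Section~\ref{sec:haus}. Our aim is a simple proof of the following result of Chlebicka and De Filippis \cite[Theorem~1]{chdf}.

\begin{theorem}\label{T1}
Assume \eqref{A} and \eqref{pq}. Let $E$ be closed in $\Omega$ and let $u\in C(\Omega)$ solve \eqref{eq} in $\Omega\setminus E$. Suppose that there are $C_u>0$ and $\beta_0\in(0,1]$ with
\begin{equation}\label{hol}
\snr{u(x_1)-u(x_2)}\le C_u\snr{x_1-x_2}^{\beta_0}\qquad\text{for all }x_1\in E,\ x_2\in\Omega,
\end{equation}
and that $\cH_{H_\sigma(\cdot)}(E)=0$, where $\sigma:=1-\frac{\beta_0}{q}(p-1)$. Then $u$ solves \eqref{eq} in $\Omega$.
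\end{theorem}

Results of this kind are also known for equations with lower order terms \cite{ono}, with variable exponent \cite{ly} and with Orlicz growth \cite{chaly}. Chlebicka and Karppinen \cite{chka} extended Theorem~\ref{T1} to Musielak--Orlicz growth. They also sharpened it, replacing $\cH_{H_\sigma(\cdot)}$ by the measure $\cH_{\cJ}$ generated by
\begin{equation}\label{J}
\cJ(B):=\rr^{-\beta_0}\int_B H(x,\rr^{\beta_0-1})\dx,\qquad B\subset\Omega\ \text{a ball of radius }\rr .
\end{equation}

The proofs in \cite{chdf,chka} follow the scheme of \cite{kizo}. One solves the obstacle problem with obstacle $u$, bounds the oscillation of its solution near the contact set, deduces that the Riesz measure of this solution vanishes, and identifies the solution with $u$ by comparison. In the double phase setting this calls for existence theory, intrinsic Sobolev--Poincar\'e inequalities, De Giorgi's iteration, the weak Harnack inequality and the continuity of solutions to obstacle problems. The closest simplification we know of is due to Borowski, Elenius, Sch\"atzler and Stolnicki \cite{bess}, who treat $p$-parabolic equations. They avoid the oscillation estimate by truncating the solution of the obstacle problem, but the obstacle problem, its Riesz measure and comparison remain.

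Here we work with $u$ alone. The usual cut-off argument for sets of zero capacity \cite{se,hekima} is not available, since $E$ may have positive capacity. However, to show that $u$ is a supersolution one does not need a cut-off $\eta$ of small energy. It is enough that the \emph{positive part} of $A(x,Du)\cdot D\eta$ has a small integral. On each ball of a covering of $E$ we take for $\eta$ a truncation of a multiple of ``a cone minus $u$''. By \eqref{hol} this is indeed a cut-off function. By coercivity the term coming from $-u$ has a good sign, and it absorbs every occurrence of $Du$. What remains is the contribution of the cone, which is at most a constant times \eqref{J}. This is Lemma~\ref{lem:cut}, the only new ingredient of the paper.

The sign obtained by testing with a decreasing function of $u$ is a classical tool; it is used, for instance, in the truncation lemma of \cite[Section~3]{bess}. The point here is to truncate at conical rather than constant levels. The closing passage from $u$ to $-u$ is the one used in \cite{chdf}.

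The argument needs only growth and coercivity of $A$, and it gives the following stronger statement at no extra cost.

\begin{theorem}\label{T2}
Assume \eqref{W}. Let $E$ be closed in $\Omega$, and let $u\in C(\Omega)$ solve \eqref{eq} in $\Omega\setminus E$ and satisfy \eqref{hol}. If $\cH_{\cJ}(E)=0$, then $u\in\WH_{\loc}(\Omega)$ and $u$ solves \eqref{eq} in $\Omega$.
\end{theorem}

No integrability of $Du$ near $E$ is assumed, and the exponents need only satisfy $1<p\le q\le p+\alpha$. For $a\equiv0$ one recovers the sufficiency of the condition of Kilpel\"ainen and Zhong quoted above. Monotonicity of $A$ is not used; for fields of $p$-growth, a different way of dispensing with monotonicity is given in \cite[Lemma~2.6]{ba}.

Section~\ref{sec:pre} fixes the setting and proves the elementary facts we need. Section~\ref{sec:haus} compares the measures in the two theorems, and Section~\ref{sec:rem} contains the construction of the cut-off and the proofs. Apart from basic integration theory, the only results used without proof are the textbook properties (S1) and (S2) of Sobolev functions stated in Section~\ref{ssec:fs}.

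\section{Preliminaries}\label{sec:pre}

\subsection{Assumptions}
The coefficient $a\colon\Omega\to[0,\infty)$ has a finite H\"older seminorm $[a]_{0,\alpha}$ for some $\alpha\in(0,1]$; in particular it is bounded. The hypotheses of Theorem~\ref{T1} are those of \cite{chdf}. The field $A\colon\Omega\times\R^n\to\R^n$ is continuous, is of class $C^1$ in $z\neq0$, and there are $\nu,L>0$ such that
\begin{equation}\label{A}
\begin{cases}
\ \snr{A(x,z)}+\snr{\partial_zA(x,z)}\snr{z}\le L\big(\snr{z}^{p-1}+a(x)\snr{z}^{q-1}\big),\\
\ \partial_zA(x,z)\xi\cdot\xi\ge\nu\big(\snr{z}^{p-2}+a(x)\snr{z}^{q-2}\big)\snr{\xi}^2,\\
\ \snr{A(x,z)-A(y,z)}\le L\snr{a(x)-a(y)}\snr{z}^{q-1}
\end{cases}
\end{equation}
for $x,y\in\Omega$, $z\ne0$ and $\xi\in\R^n$. The exponents satisfy
\begin{equation}\label{pq}
1<p<q<n,\qquad \frac qp\le1+\frac\alpha n .
\end{equation}
In Theorem~\ref{T2} we only ask that $A$ is a Carath\'eodory field and that, for some $\nu_0,L>0$ and all $(x,z)\in\Omega\times\R^n$,
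\begin{equation}\label{W}
\begin{cases}
\ \snr{A(x,z)}\le L\big(\snr{z}^{p-1}+a(x)\snr{z}^{q-1}\big),\\
\ A(x,z)\cdot z\ge\nu_0H(x,z),\\
\ 1<p\le q\le p+\alpha .
\end{cases}
\end{equation}
Conditions \eqref{A} and \eqref{pq} imply \eqref{W}. Indeed, $q-p\le\alpha p/n<\alpha$, and since $A(x,0)=0$ by continuity, for $z\neq0$ we have
\[
A(x,z)\cdot z=\int_0^1\partial_zA(x,tz)z\cdot z\,{\rm d}t\ge\frac{\nu}{q-1}H(x,z).
\]
From now on only \eqref{W} is assumed.

\subsection{Notation}
Balls are open, $B_\rr(x)$ has centre $x$ and radius $\rr$, and $t_+:=\max\{t,0\}$. We write $\snr{S}$ for the Lebesgue measure of $S$ and $\chi_S$ for its indicator function. The second argument of $H$ may be a vector or a number. The letter $c$ stands for constants depending at most on $n$, $p$, $q$, $\nu_0$, $L$, $\alpha$, $a$, $\diam\Omega$, $\beta_0$ and $C_u$; any further dependence is displayed.

\subsection{Double phase energy}
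The function $H(x,\cdot)$ is convex, and $H(x,kz)\le\max\{1,k\}^qH(x,z)$ for $k>0$. We shall use two more properties. The first is Young's inequality in the form
\begin{equation}\label{young}
\snr{A(x,z)}\snr{\xi}\le\frac{\nu_0}{2}H(x,z)+cH(x,\xi).
\end{equation}
It follows from the growth bound in \eqref{W}: the first term on the right suffices if $2L\snr{\xi}\le\nu_0\snr{z}$, and the second suffices if $\snr{z}<2L\snr{\xi}/\nu_0$. Together with coercivity, \eqref{young} gives
\begin{equation}\label{key}
A(x,z)\cdot(\xi-z)\le cH(x,\xi)-\frac{\nu_0}{2}H(x,z).
\end{equation}
The second property is that, for $x,y\in\Omega$ and $t\ge0$,
\begin{equation}\label{shift}
H(x,t)\le c(k)H(y,t)\qquad\text{whenever}\quad\snr{x-y}\,t\le k .
\end{equation}
Indeed, as $0\le q-p\le\alpha$,
\[
H(x,t)-H(y,t)\le[a]_{0,\alpha}\snr{x-y}^\alpha t^q\le[a]_{0,\alpha}(\diam\Omega)^{\alpha-(q-p)}k^{q-p}\,t^p .
\]

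\subsection{Functional setting}\label{ssec:fs}
For an open set $U\subset\Omega$, the space $\WH(U)$ consists of all $w\in W^{1,1}(U)$ with $H(\cdot,w),H(\cdot,Dw)\in L^1(U)$, and $\WH_{\loc}(U)$ is its local version. We say that $u$ \emph{solves \eqref{eq} in $U$} if $u\in\WH_{\loc}(U)$ and
\begin{equation}\label{weak}
\int_UA(x,Du)\cdot Dw\dx=0
\end{equation}
for all $w\in C_c^\infty(U)$. For solutions with globally finite energy, see Remark~\ref{rem:global}. We use the following standard facts, see \cite[Chapter~1]{hekima} and \cite[Section~2.1]{zi}.
\begin{itemize}
\item[(S1)] If $f,g\in C(U)\cap W^{1,1}_{\loc}(U)$, then $fg$, $\min\{f,g\}$ and $\max\{f,g\}$ belong to the same class. Moreover $D(fg)=fDg+gDf$, and $Df=Dg$ a.e.\ on $\{f=g\}$.
\item[(S2)] A function $f\in C(U)$ belongs to $W^{1,1}_{\loc}(U)$ if and only if it is locally absolutely continuous on $\ell\cap U$ for almost every line $\ell$ parallel to a coordinate axis, and its classical partial derivatives are in $L^1_{\loc}(U)$. These are then its weak derivatives.
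\end{itemize}
By (S1), the vector space $C(U)\cap\WH_{\loc}(U)$ is closed under products, minima and maxima.

The next lemma is known. Its proof is the mollification argument of \cite{zh,eslemi}, in the form suited to bounded functions and $q\le p+\alpha$, cf.\ \cite{comi,bgs}.

\begin{lemma}\label{lem:test}
If $u$ solves \eqref{eq} in $U$, then \eqref{weak} holds for all $w\in C_c(U)\cap\WH_{\loc}(U)$.
\end{lemma}

\begin{proof}
Let $\omega_\delta$ be a standard mollifier supported in $\overline{B_\delta(0)}$, and let $w_\delta:=w*\omega_\delta$ with $2\delta<\dist(\supp w,\partial U)$. Then $w_\delta\in C_c^\infty(U)$ and $\snr{Dw_\delta}\le k/\delta$, where $k=c\nr{w}_{L^\infty}$. Given $x\in\supp w_\delta$, let $y$ be a minimum point of $a$ on $\overline{B_\delta(x)}$. By \eqref{shift}, Jensen's inequality and the choice of $y$,
\[
H(x,Dw_\delta(x))\le c(k)H(y,Dw_\delta(x))\le c(k)\big(H(\cdot,Dw)*\omega_\delta\big)(x).
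\]
The right-hand side converges in $L^1$ as $\delta\to0$. By \eqref{young}, the functions $A(\cdot,Du)\cdot Dw_\delta$, which vanish outside a fixed compact subset of $U$, are thus equi-integrable. They have integral zero and converge a.e.\ to $A(\cdot,Du)\cdot Dw$, so Vitali's theorem gives the claim.
\end{proof}

\section{Intrinsic Hausdorff measures}\label{sec:haus}

A non-negative function $h$ defined on the balls contained in $\Omega$ generates the measure
\[
\cH_h(E):=\lim_{\delta\to0}\ \inf\Big\{\sum_jh(B_j)\colon\ E\subset\bigcup_jB_j,\ \ B_j\subset\Omega\ \text{balls of radius}\le\delta\Big\},
\]
the coverings being at most countable. The choice $h=\cJ$, see \eqref{J}, gives $\cH_\cJ$. The measure $\cH_{H_\sigma(\cdot)}$ of Theorem~\ref{T1} corresponds to
\[
h(B)=\int_BH_\sigma(x,\rr^{-1})\dx,\qquad H_\sigma(x,t):=t^{p\sigma}+a(x)^\sigma t^{q\sigma},
\]
where $\rr$ is the radius of $B$. The first implication below was observed in \cite{chka}.

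\begin{lemma}\label{lem:meas}
Let $\beta_0\in(0,1]$, $\sigma=1-\frac{\beta_0}{q}(p-1)$ and $E\subset\Omega$. Then
\[
\cH_{H_\sigma(\cdot)}(E)=0\quad\Longrightarrow\quad\cH_\cJ(E)=0\quad\Longrightarrow\quad\cH^{n-1}(E)=0 .
\]
\end{lemma}

\begin{proof}
We have $\rr^{-\beta_0}H(x,\rr^{\beta_0-1})=\rr^{-(p-\beta_0(p-1))}+a(x)\rr^{-(q-\beta_0(q-1))}$, while $0<\sigma<1$ and
\[
1\le p-\beta_0(p-1)\le p\sigma,\qquad q-\beta_0(q-1)\le q\sigma,\qquad a\le\nr{a}_{L^\infty}^{1-\sigma}a^\sigma .
\]
Hence $\rr^{-1}\le\rr^{-\beta_0}H(x,\rr^{\beta_0-1})\le cH_\sigma(x,\rr^{-1})$ for $\rr\le1$. It remains to integrate over the balls of a covering.
\end{proof}

\section{Removable sets}\label{sec:rem}

Let $u$ and $E$ be as in Theorem~\ref{T2}. By Lemma~\ref{lem:meas} we have $\cH^{n-1}(E)=0$, and so $\snr{E}=0$. The gradient of a function in $W^{1,1}_{\loc}(\Omega\setminus E)$ is therefore defined a.e.\ in $\Omega$, and integrals over $\Omega$ are understood in this sense.

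\subsection{An auxiliary result}

\begin{lemma}\label{lem:cut}
Let $K\subset E$ be compact and let $\eps\in(0,1)$. There is $\eta_\eps\in C(\Omega)\cap\WH_{\loc}(\Omega\setminus E)$ such that $0\le\eta_\eps\le1$, $\eta_\eps=0$ in a neighbourhood of $K$, $\eta_\eps(x)=1$ if $\dist(x,K)\ge\eps$, and
\begin{equation}\label{flux}
\int_\Omega\big(A(x,Du)\cdot D\eta_\eps\big)_+\dx\le c\,\eps .
\end{equation}
\end{lemma}

\begin{proof}
If $K=\emptyset$, take $\eta_\eps\equiv1$. Otherwise, since $K$ is compact and $\cH_\cJ(K)=0$, we can cover $K$ by balls $B_1,\dots,B_N\subset\Omega$ with radii $\rr_j\le\eps/7$ and $\sum_j\cJ(B_j)\le\eps$. We may assume that each $B_j$ contains a point $x_j\in K$. For $x\in\Omega$ set
\[
f_j(x):=\frac{2\snr{x-x_j}}{\rr_j}-6-\frac{u(x)-u(x_j)}{C_u\rr_j^{\beta_0}},\qquad
\eta_\eps:=\big(\min\{1,f_1,\dots,f_N\}\big)_+ .
\]
Then $\eta_\eps\in C(\Omega)\cap\WH_{\loc}(\Omega\setminus E)$ and $0\le\eta_\eps\le1$. With $t:=\snr{x-x_j}/\rr_j$, assumption \eqref{hol} gives
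\[
2t-6-t^{\beta_0}\le f_j(x)\le2t-6+t^{\beta_0}.
\]
Thus $f_j\le0$ on $B_j$, where $t<2$, and $f_j\ge1$ outside $B_{7\rr_j}(x_j)$, where $t\ge7$. It follows that $\eta_\eps=0$ on $\bigcup_jB_j$, and that $\eta_\eps(x)=1$ if $\dist(x,K)\ge\eps$.

We turn to \eqref{flux}. By (S1), $D\eta_\eps=0$ a.e.\ on the set where $\eta_\eps$ equals $0$ or $1$. At almost every other point $x$ there is an index $j$ with $\eta_\eps(x)=f_j(x)<1$, so that $x\in B_{7\rr_j}(x_j)$, and
\[
D\eta_\eps(x)=Df_j(x)=\frac{\xi-Du(x)}{C_u\rr_j^{\beta_0}},\qquad\text{where}\quad\xi:=2C_u\rr_j^{\beta_0-1}\frac{x-x_j}{\snr{x-x_j}} .
\]
For every $y\in B_j$ we have $\snr{x-y}\rr_j^{\beta_0-1}\le9\rr_j^{\beta_0}\le9$. Hence \eqref{key} and \eqref{shift} yield
\[
A(x,Du(x))\cdot D\eta_\eps(x)\le c\rr_j^{-\beta_0}H(x,\rr_j^{\beta_0-1})\le c\rr_j^{-\beta_0}H(y,\rr_j^{\beta_0-1}).
\]
Averaging over $y\in B_j$, we conclude that
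\[
\big(A(\cdot,Du)\cdot D\eta_\eps\big)_+\le c\sum_{j=1}^N\frac{\cJ(B_j)}{\snr{B_j}}\,\chi_{B_{7\rr_j}(x_j)}\qquad\text{a.e.\ in }\Omega .
\]
The integral of the right-hand side is at most $7^nc\sum_j\cJ(B_j)\le7^nc\,\eps$.
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}
Since \eqref{A} and \eqref{pq} imply \eqref{W}, Lemma~\ref{lem:meas} shows that Theorem~\ref{T1} is a special case of Theorem~\ref{T2}. We prove the latter. We may assume $E\neq\emptyset$. Then \eqref{hol} gives a constant $M$ with $\snr{u}<M$ in $\Omega$.

\medskip
\noindent\emph{Step 1: testing.}
Let $\zeta\in C_c(\Omega)\cap\WH_{\loc}(\Omega\setminus E)$ be non-negative, and let $\eta_\eps$ be given by Lemma~\ref{lem:cut} for the compact set $K:=E\cap\supp\zeta$. The functions $\eta_\eps\zeta$, $\eta_\eps D\zeta$ and $\zeta D\eta_\eps$ vanish outside a compact subset of $\Omega\setminus E$. So both integrals below are finite by \eqref{young}, and Lemma~\ref{lem:test} applies to $w=\eta_\eps\zeta$ in $U=\Omega\setminus E$. Using $\zeta\ge0$ and \eqref{flux}, we obtain
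\begin{equation}\label{main}
-\int_\Omega\eta_\eps A(x,Du)\cdot D\zeta\dx=\int_\Omega\zeta A(x,Du)\cdot D\eta_\eps\dx\le c\,\eps\nr{\zeta}_{L^\infty}.
\end{equation}
Note also that $\eta_\eps\to1$ in $\Omega\setminus E$, hence a.e.\ in $\Omega$, as $\eps\to0$.

\medskip
\noindent\emph{Step 2: finite energy across $E$.}
Given an open set $V\Subset\Omega$, take $\phi\in C_c^\infty(\Omega)$ with $\phi=2M$ on $V$, and put $\zeta:=(\phi-M-u)_+$. This function vanishes outside $\supp\phi$, so it is admissible in Step~1, and it is positive on $V$. Since $D\zeta=(D\phi-Du)\chi_{\{\zeta>0\}}$, inequality \eqref{key} gives
\[
-A(x,Du)\cdot D\zeta\ge\frac{\nu_0}{2}H(x,Du)\chi_V-cH(x,D\phi)\qquad\text{a.e.\ in }\Omega .
\]
We insert this in \eqref{main} and let $\eps\to0$. By Fatou's lemma,
\[
\int_VH(x,Du)\dx\le c\int_\Omega H(x,D\phi)\dx<\infty .
\]
In particular $Du\in L^1_{\loc}(\Omega)$. As $\cH^{n-1}(E)=0$, the projections of $E$ onto the coordinate hyperplanes are null sets, so almost every line parallel to a coordinate axis misses $E$. Applying (S2) first in $\Omega\setminus E$ and then in $\Omega$, we see that $u\in W^{1,1}_{\loc}(\Omega)$ with weak gradient $Du$. Therefore $u\in\WH_{\loc}(\Omega)$.

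\medskip
\noindent\emph{Step 3: conclusion.}
Now let $\zeta\in C_c^\infty(\Omega)$ be non-negative. By Step~2 and \eqref{young}, the function $A(\cdot,Du)\cdot D\zeta$ is integrable. Dominated convergence in \eqref{main} then gives
\[
\int_\Omega A(x,Du)\cdot D\zeta\dx\ge0 .
\]
The function $-u$ and the field $\hat A(x,z):=-A(x,-z)$ satisfy the same hypotheses as $u$ and $A$, so the reverse inequality holds too. Every element of $C_c^\infty(\Omega)$ is the difference of two non-negative ones, and hence $u$ solves \eqref{eq} in $\Omega$.\qed

\begin{remark}\label{rem:global}
Both theorems also hold if solutions in $U$ are required to lie in $\WH(U)$. Indeed, if $u\in\WH(\Omega\setminus E)$, then Step~2 and $\snr{E}=0$ give $u\in\WH(\Omega)$. By the growth bound in \eqref{W} and H\"older's inequality, \eqref{weak} then extends to all $w$ in the closure $\WH_0(\Omega)$ of $C_c^\infty(\Omega)$.
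\end{remark}

\end{document}
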